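\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\spr}{{\rm sp}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
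\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\heading}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\par\bigskip\noindent}
\begin{document}
\title[The hyperplane section formula]{A short proof of the hyperplane section formula for Hirzebruch-Milnor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maxim, Saito and Sch\"urmann expressed the Hirzebruch-Milnor class of a projective hypersurface through the spectral Hirzebruch classes of vanishing cycles on iterated hyperplane sections. Their argument uses a smoothing with several parameters, iterated nearby cycles, deformation to the normal bundle, and the Thom-Sebastiani theorem for filtered $\D$-modules. We give a proof which needs none of these. All the terms are computed on one log resolution, where the formula comes down to a geometric series and a telescoping sum. The computation takes place in the integral Grothendieck group of coherent sheaves.
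\end{abstract}
\maketitle

\heading{Introduction}
Let $X$ be the zero scheme of a nonzero section $s$ of $L^{\otimes m}$, where $m\ges1$ and $L$ is a very ample line bundle on a smooth complex projective variety $Y$ of dimension $n$. We do not assume that $X$ is reduced. Its virtual Hirzebruch class $T^{\vir}_{y*}(X)$ and its Hirzebruch class $T_{y*}(X)$ differ by a class supported on the singular locus $\Si$ of the scheme $X$. Maxim, Saito and Sch\"urmann computed this difference in \cite{MSS1} with the help of a second hypersurface of the same degree, and in \cite{MSS2} with hyperplanes only. The purpose of this paper is to give a simpler proof of the second formula.
\sk
Fix an algebraic Whitney stratification of $X$ in which $\Si$ is a union of strata. Take $s'_1,\dots,s'_n\in\Gamma(Y,L)$ with zero schemes $X'_1,\dots,X'_n$, and put
$$Z_j:=X'_1\cap\dots\cap X'_j,\qquad\Si_j:=\Si\cap Z_j\qquad(Z_0=Y).$$
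We call $(s'_1,\dots,s'_n)$ {\it admissible} if, for $j=1,\dots,n$ in turn, $X'_j$ is transversal to the induced strata of $\Si_{j-1}$. This is the genericity condition of \cite{MSS2}, see Remarks~(3.4). It implies that $\Si_j$ is empty exactly when $j>r:=\dim\Si$. For $j<n$, put
$$Z_j^{\circ}:=Z_j\setminus X'_{j+1},\qquad\Si_j^{\circ}:=\Si_j\setminus X'_{j+1},\qquad f'_j:=(s/s_{j+1}^{\prime\,m})|_{Z_j^{\circ}}.$$
Then $Z_j^{\circ}$ is smooth near $\Si_j^{\circ}$. We regard the vanishing cycles $\varphi_{f'_j}\Q_{h,Z_j^{\circ}}$ as a complex of mixed Hodge modules on $\Si_j^{\circ}$ by restriction. The semisimple part $T_s$ of the monodromy acts on it.
\sk
Write $\HH_k$ for either $H^{\rm BM}_{2k}(-,\Q)$ or ${\rm CH}_k(-)_{\Q}$, and $i_{A,B}$ for an inclusion $A\subset B$. Set
$$t:=-y,\qquad\sigma:=\textstyle\sum_{i=1}^{m-1}t^{\,i/m}.$$
(The variable $t$ is called $\widetilde y$ in \cite{MSS2}.) Let $[\,\cdot\,]^{\rm int}$ be the linear map sending $t^{\beta}$ to $t^{\lfloor\beta\rfloor}$ for $\beta\in\Q$, and let $e$ be a sufficiently divisible positive integer. The spectral Hirzebruch class $T^{\spr}_{t*}$ is recalled in (1.1).
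\msn
{\bf Theorem~1} (\cite[Theorem~1]{MSS2}). {\it For any admissible $(s'_1,\dots,s'_n)$, we have
$$T^{\spr}_{t*}\bigl((i_{\Si_j^{\circ},\Si_j})_!\,\varphi_{f'_j}\Q_{h,Z_j^{\circ}},T_s\bigr)\in\HH_{\bullet}(\Si_j)[t^{1/e}]\qquad(0\les j\les r),\leqno(1)$$
and the Hirzebruch-Milnor class
$$M_y(X):=\sum_{j=0}^r\Bigl[T^{\spr}_{t*}\bigl((i_{\Si_j^{\circ},\Si})_!\,\varphi_{f'_j}\Q_{h,Z_j^{\circ}},T_s\bigr)\cdot(-\sigma)^j\Bigr]^{\rm int}\in\HH_{\bullet}(\Si)[y]\leqno(2)$$
satisfies $\,T^{\vir}_{y*}(X)-T_{y*}(X)=(i_{\Si,X})_*M_y(X)$.}
\ms
All these classes are obtained by applying the Todd class transformation to de Rham classes in Grothendieck groups of coherent sheaves, see (1.1). We prove the formula before applying it. Put
$$\Phi_j:=\DR_t\bigl[(i_{\Si_j^{\circ},\Si})_!\,\varphi_{f'_j}\Q_{h,Z_j^{\circ}},T_s\bigr]\in K_0(\Si)[t^{\pm1/e}].$$
\msn
{\bf Theorem~2.} {\it For any admissible $(s'_1,\dots,s'_n)$, we have}
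$$\DR_y^{\vir}[X]-\DR_y[X]=(i_{\Si,X})_*\sum_{j=0}^r\bigl[\Phi_j\cdot(-\sigma)^j\bigr]^{\rm int}.\leqno(3)$$
\ms
In \cite{MSS2}, the hypersurface is smoothed in the family $s-\sum_ka_ks_k^{\prime\,m}$ with $r+1$ parameters. The virtual class is reached by iterated nearby cycles and the specialization theorems of Verdier and Sch\"urmann. The factor $(-\sigma)^j$ arises, after a deformation to the normal bundle of $Z_j^{\circ}$, from the Thom-Sebastiani theorem for filtered $\D$-modules, which is proved by microlocalization in \cite{MSS3}. Later work gives other constructions of Hirzebruch-Milnor classes (\cite{MSY}, \cite{DMO}) or reduces complete intersections to hypersurfaces (\cite{CCMS}). We know of no second proof of Theorem~1.
\sk
Our proof leaves $X$ fixed. Choose a projective log resolution $\pi:\Yt\to Y$ of $X$ which is an isomorphism over $Y\setminus X$. Put $D:=\pi^*X$, $E:=D_{\rm red}$, and $\ell:=[L^{-1}]$. For $\al\in[0,1)\cap\Q$ and $j\ges0$, define
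$$A_{\al}:=\pi_*\Bigl(\La_y[\Om^1_{\Yt}(\log E)]\cdot\bigl[\OO_{\Yt}(\lfloor\al D\rfloor)/\OO_{\Yt}(\lceil\al D\rceil-E)\bigr]\Bigr)\in K_0(X)[y],$$
$$P_j:=(1-\ell)^j/(1+y\ell)^{j+1}\in\Z[\ell][[y]].$$
\msn
{\bf Proposition~1.} {\it For $(s'_1,\dots,s'_n)$ in a dense Zariski-open subset of $\Gamma(Y,L)^n$, and for $j<n$, the inclusion $\iota_j:X\cap Z_j^{\circ}\hookrightarrow X$ satisfies}
$$\DR_t\bigl[(\iota_j)_!\,\psi_{f'_j}\Q_{h,Z_j^{\circ}},T_s\bigr]=P_j\,\textstyle\sum_{\al}\,\ell^{\lfloor m\al\rfloor+1}A_{\al}\,t^{\al},\leqno(4)$$
$$\DR_y\bigl[(\iota_j)_!\,\Q_{h,X\cap Z_j^{\circ}}\bigr]=P_j\,\ell\,(1+y)\,\DR_y[X].\leqno(5)$$
\ms
So the sum over $j$ in (3) is a geometric series. After taking integer parts, every $A_{\al}$ receives the same coefficient $\ell^m/(1+y\ell^m)$, whose denominator is that of the virtual class. The remaining sum over $\al$ telescopes. The proof of Proposition~1 uses two standard facts about normal crossing divisors, stated in (1.2) and (1.3). Non-characteristic restriction, stated in (3.1), is needed only to pass from a dense open set of hyperplanes to all admissible ones. Forms of these three facts are also used in \cite{MSS2}.
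\sk
Several ingredients have precedents. The computation of spectra by twisted logarithmic forms goes back to Steenbrink \cite{St}, see also Budur \cite{Bu}, and the $A_{\al}$ are close to the twisted motivic Chern classes of Koncki and Weber \cite{KW}. The telescoping identity of Lemma~(2.6) is an analogue of Sch\"urmann's specialization formula \cite{Sch3}, for the constant sheaf and a nontrivial normal bundle. For Chern classes, a geometric series appears as a consistency check in \cite[Remark~2.7]{MSS2}.
\sk
Section~1 contains the definitions, the two facts on normal crossings, and the polynomiality needed for (1). Section~2 proves Proposition~1, and then (3) for general hyperplanes. Section~3 extends (3) to admissible hyperplanes and deduces Theorem~1.

\heading{1. Hirzebruch classes and normal crossings}
This section fixes the notation and states the results on mixed Hodge modules on which the computation rests.
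\msn
{\bf 1.1.~Spectral Hirzebruch classes.} Let $K_0(V)$ be the Grothendieck group of coherent sheaves on a variety $V$. If $V$ is closed in $W$, it is also that of the coherent $\OO_W$-modules supported on $V$. For a vector bundle $\F$, put $\La_y[\F]:=\sum_p[\La^p\F]\,y^p$. This is multiplicative in exact sequences.
\sk
Let $\M$ be a mixed Hodge module on $V$ with an automorphism $T_s$ of finite order. For $\al\in[0,1)$, let $(M_{\al},F)$ be the $\exp(2\pi i\al)$-eigenspace in the underlying filtered $\D$-module. Following \cite[1.3]{MSS2}, put
$$\DR_t[\M,T_s]:=\textstyle\sum_{q,p,\al}\,(-1)^q\bigl[\Hc^q\Gr_F^p\DR(M_{\al})\bigr]\,t^{\,p+\al}\in K_0(V)[t^{\pm1/e}].$$
This defines a homomorphism on the Grothendieck group $K_0^{\rm mon}(V)$ of such pairs, so it applies to complexes as well. It commutes with proper direct images \cite[2.3.7]{Sa1}, and it turns the Tate twist $\LL:=[\Q(-1)]$ into multiplication by $t$. We write $\DR_y[\M]$ when $T_s={\rm id}$. The complexes $\Q_{h,V}$, $\psi_f\Q_{h,U}$, $\varphi_f\Q_{h,U}$ lift the constant sheaf and Deligne's nearby and vanishing cycles with no shift. Thus
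$$[\varphi_f\Q_{h,U},T_s]=[\psi_f\Q_{h,U},T_s]-[\Q_{h,f^{-1}(0)},{\rm id}].\leqno(1.1.1)$$
For the hypersurface $X$, put
$$\DR_y[X]:=\DR_y[\Q_{h,X}],\qquad\DR_y^{\vir}[X]:=\La_y[\Om_Y^1]\cdot[\OO_X]/(1+y\ell^m).$$
The last class is defined in $K_0(X)[[y]]$. It is a polynomial, as (3) will show again.
\sk
Let $td_{(1+y)*}$ be the Todd class transformation $td_*$ of \cite{BFM} followed by multiplication by $(1+y)^{-k}$ on $\HH_k$. The classes $T^{\spr}_{t*}(\M,T_s)$, $T_{y*}(X)$, $T^{\vir}_{y*}(X)$ are the images of $\DR_t[\M,T_s]$, $\DR_y[X]$, $\DR_y^{\vir}[X]$ under $td_{(1+y)*}$. This map commutes with proper direct images and with multiplication by $t^{1/e}$. It also commutes with $[\,\cdot\,]^{\rm int}$, because the latter is $\Z[y^{\pm1}]$-linear.
\msn
{\bf 1.2.~Extension by zero.} Let $B$ be a simple normal crossing divisor on a smooth variety $W$. Let $\VV$ be a $\Q$-local system with finite monodromy on $W\setminus B$, with an automorphism $T_s$ of finite order. We view it as a variation of Hodge structure of type $(0,0)$ placed in degree $0$. Let $\Vc_{\al}$ be the Deligne extension to $W$ of its $\exp(2\pi i\al)$-eigenspace, with the eigenvalues of the residues in $(0,1]$. By \cite[Proposition~3.11]{Sa2}, the logarithmic de Rham complex of $\bigoplus_{\al}\Vc_{\al}$ computes the filtered de Rham complex of the extension by zero. Hence
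$$\DR_t[(i_{W\setminus B,W})_!\VV,T_s]=\La_y[\Om_W^1(\log B)]\cdot\textstyle\sum_{\al}\,[\Vc_{\al}]\,t^{\al}.\leqno(1.2.1)$$
For $\VV=\Q$ and $T_s={\rm id}$, the last factor is $[\OO_W(-B)]$.
\msn
{\bf 1.3.~Nearby cycles on a resolution.} Let $f$ be a function on a smooth variety $U$, not identically zero on any component. Let $\pi:\widetilde U\to U$ be a log resolution of $f^{-1}(0)$ which is an isomorphism over its complement. Write $g:=f\circ\pi$ and ${\rm div}\,g=\sum m_iE_i$. The $E_i$ are smooth and cross normally, but need not be connected. For a nonempty set $I$ of indices, put
$$E_I:=\textstyle\bigcap_{i\in I}E_i,\qquad E_I^{\circ}:=E_I\setminus\bigcup_{i\notin I}E_i,\qquad E^I:=\sum_{i\in I}E_i.$$
Let $\VV_I:=\Hc^0(\psi_g\Q)|_{E_I^{\circ}}$ be the local system of locally constant functions on the Milnor fibers, with its monodromy automorphism $T_s$. The formula of Denef and Loeser \cite{DL}, in the relative form of \cite[Proposition~3.17]{GLM}, says that
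$$[\psi_f\Q_{h,U},T_s]=\sum_{I\ne\emptyset}(1-\LL)^{|I|-1}\bigl[(\pi|_{E_I^{\circ}})_!\VV_I,T_s\bigr]\quad\hbox{in}\ \ K_0^{\rm mon}(f^{-1}(0)).\leqno(1.3.1)$$
(For the sign, see \cite[Remark~1.1]{Sch3}.) It reflects the fact that the Milnor fiber of $g$ at a point of $E_I^{\circ}$ is homotopy equivalent to $\gcd(m_i\mid i\in I)$ copies of $(\C^*)^{|I|-1}$.
\sk
We need the eigenspaces of $T_s$ on $\VV_I\otimes\C$. As in \cite{MSS2}, the monodromy is that of the local system formed by the cohomology of the fibers $\{g=z\}$, see \cite[2.1]{DS}. Put
$$J(\al):=\{i\mid\al m_i\in\Z\}.$$
If $I\subset J(\al)$, then each branch of $g^{-\al}$ is single-valued and meromorphic near a point of $E_I^{\circ}$. The function $z^{\al}g^{-\al}$ is locally constant on the Milnor fiber $\{g=z\}$, and it is multiplied by $\exp(2\pi i\al)$ when $z$ turns once around $0$. There are $\gcd(m_i\mid i\in I)$ such $\al\in[0,1)$, and this is the rank of $\VV_I$. Therefore {\it the $\exp(2\pi i\al)$-eigenspace is isomorphic to the rank one local system spanned by the branches of $g^{-\al}$ if $I\subset J(\al)$, and is zero otherwise.}
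\ms
The next statement is of the same kind as \cite[Proposition~5.21]{Sch2} and \cite[Proposition~1.5]{MSS2}. It follows directly from the two formulas above.
\msn
{\bf Proposition~1.4.} {\it With $f$ as in $(1.3)$, let $S$ be a closed subvariety of $f^{-1}(0)$, embedded as an open subset in a projective variety $V$. Then}
$$T^{\spr}_{t*}\bigl((i_{S,V})_!(\varphi_f\Q_{h,U}|_S),T_s\bigr)\in\HH_{\bullet}(V)[t^{1/e}].$$
\msn
{\it Proof.} Restrict (1.1.1) and (1.3.1) to $S$. Cut $S$ and the $E_I^{\circ}\cap\pi^{-1}(S)$ into smooth connected pieces of the form $W\setminus B$, where $W$ is smooth and projective, $B$ has simple normal crossings, and the map to $V$ extends to $W$. By (1.2.1), our class is a $\Z[t^{1/e}]$-linear combination of direct images of classes
$$td_{(1+y)*}\bigl(\La_y[\Om_W^1(\log B)]\cdot[\Vc]\bigr)$$
with $\Vc$ a vector bundle on $W$. Let $x_1,\dots,x_d$ be the Chern roots of $\Om_W^1(\log B)$, where $d=\dim W$. Then
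$$ch\,\La_y[\Om_W^1(\log B)]=\textstyle\prod_{i=1}^d\bigl((1+y)+y(\exp x_i-1)\bigr).$$
Its component of codimension $c$ is divisible by $(1+y)^{d-c}$, and this remains true after multiplication by $ch(\Vc)\,td(W)$. That factor cancels the normalizing factor on $\HH_{d-c}(W)$.\qed

\heading{2. Proof of the formula for general hyperplanes}
Here we prove Proposition~1 and carry out the two summations which give (3).
\msn
{\bf 2.1.~Choice of the hyperplanes.} Write $D=\sum m_iE_i$, and use the symbols $E_I$, $E^I$, $J(\al)$ of (1.3) on $\Yt$. Cut $X_{\rm red}$ into finitely many smooth pieces $W\setminus B$, with $W$ smooth and projective over $X$ and $B$ a simple normal crossing divisor. By Bertini's theorem, the following conditions hold on a dense open subset of $\Gamma(Y,L)^n$. We assume them throughout this section.
\sk
(a) The tuple $(s'_1,\dots,s'_n)$ is admissible, and $Z_j$ and $Z_j\cap(X\setminus\Si)$ are smooth of the expected dimension for all $j$. In particular $X\cap Z_n=\emptyset$.
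\sk
(b) On $\Yt$, the pull-backs $H_k$ of the $X'_k$ are smooth, and $E+\sum H_k$ has simple normal crossings. The same holds on each $W$, with $B$ in place of $E$.
\msn
{\bf Lemma~2.2.} {\it Let $W$ be a smooth variety mapping to $Y$, and $B$ a divisor on $W$. Assume that the pull-backs $H_k$ of the $X'_k$ are smooth and that $B+\sum H_k$ has simple normal crossings. Then $W_j:=H_1\cap\dots\cap H_j$ satisfies}
$$(i_{W_j,W})_*\La_y\bigl[\Om^1_{W_j}(\log(B+H_{j+1}))\bigr]=(1+y)\,P_j\,\La_y[\Om_W^1(\log B)].$$
\msn
{\it Proof.} The conormal sequence of $W_j$ and the residue sequence along $H_{j+1}$ give
$$\bigl[\Om^1_{W_j}(\log(B+H_{j+1}))\bigr]=\bigl[\Om_W^1(\log B)|_{W_j}\bigr]-j\ell+(1-\ell).$$
Apply $\La_y$, and then use the projection formula with $[\OO_{W_j}]=(1-\ell)^j$.\qed
\msn
{\bf Lemma~2.3.} {\it For any set $J$ of indices, we have in $K_0(E)$}
$$[\OO(E^J)/\OO]=\textstyle\sum_{\emptyset\ne I\subset J}\,[\OO_{E_I}(E^I)].$$
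\msn
{\it Proof.} We use induction on $|J|$, for all simple normal crossing divisors at once. The case $J=\emptyset$ is trivial. If $J=J'\sqcup\{a\}$, then $\OO(E^J)/\OO(E^{J'})=\OO_{E_a}(E_a+E^{J'})$, so
$$[\OO(E^J)/\OO]=[\OO(E^{J'})/\OO]+[\OO_{E_a}(E_a)]+[\OO(E_a)]\cdot[\OO_{E_a}(E^{J'})/\OO_{E_a}].$$
By induction, these three terms are the sums over $I\not\ni a$, over $I=\{a\}$, and over $I\supsetneq\{a\}$.\qed
\msn
{\bf 2.4.~Proof of Proposition~1.} We begin with (5). A piece $W\setminus B$ of $X$ meets $Z_j^{\circ}$ in $W_j\setminus(B\cup H_{j+1})$. By (1.2.1) and Lemma~(2.2), its contribution to the left-hand side of (5) is the direct image of
$$(1+y)\,P_j\,\La_y[\Om_W^1(\log B)]\cdot[\OO_W(-B-H_{j+1})].$$
This is $P_j\,\ell\,(1+y)$ times its contribution to $\DR_y[X]$. Summing over the pieces gives (5).
\sk
For (4), put $H:=H_{j+1}$ and $g:=\pi^*(s/s_{j+1}^{\prime\,m})$, so that ${\rm div}\,g=D-mH$ on $\Yt$. By (2.1), the map $\pi^{-1}(Z_j^{\circ})\to Z_j^{\circ}$ is a log resolution for $f'_j$, with the same multiplicities $m_i$. We apply (1.3.1) to it. Its $I$-th stratum is $W_j\setminus(B\cup H)$, where now
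$$W:=E_I,\qquad B:=(E-E^I)|_{E_I}.$$
Fix $\al$, and put $k:=\lfloor m\al\rfloor$. Only the sets $I\subset J(\al)$ contribute to the $\exp(2\pi i\al)$-eigenspace. For such an $I$, consider the line bundle
$$\Nc_I:=\OO_{\Yt}\bigl(\lceil\al D\rceil-E+E^I-(k+1)H\bigr)$$
with the logarithmic connection $d+\al\,dg/g$. Its horizontal sections are spanned by the branches of $g^{-\al}$. Its residue along $E_i$ is $0$ if $i\in I$, so the connection restricts to $W_j$. The other residues are
$$\al m_i-\lceil\al m_i\rceil+1\ \ \hbox{along}\ E_i\ \ (i\notin I),\qquad k+1-m\al\ \ \hbox{along}\ H,$$
and they lie in $(0,1]$. By (1.3), the Deligne extension $\Vc_{\al}$ for $\VV_I$ is therefore $\Nc_I|_{W_j}$.
\sk
By (1.2.1) and Lemma~(2.2), the pair $(I,\al)$ contributes $t^{\al}$ times the direct image of
$$(1+y)^{|I|}P_j\,\La_y[\Om^1_{E_I}(\log B)]\cdot[\Nc_I|_{E_I}]=P_j\,\La_y[\Om^1_{\Yt}(\log E)]\cdot[\Nc_I|_{E_I}].$$
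The equality holds because $\Om^1_{\Yt}(\log E)|_{E_I}$ is an extension of $\OO_{E_I}^{\oplus|I|}$ by $\Om^1_{E_I}(\log B)$. Finally, $\lceil\al D\rceil-E+E^{J(\al)}=\lfloor\al D\rfloor$, so Lemma~(2.3) gives
$$\textstyle\sum_{\emptyset\ne I\subset J(\al)}\,[\Nc_I|_{E_I}]=\ell^{k+1}\bigl[\OO(\lfloor\al D\rfloor)/\OO(\lceil\al D\rceil-E)\bigr].$$
This proves (4).\qed
\msn
{\bf Lemma~2.5.} {\it For every $\al\in[0,1)\cap\Q$, we have in $\Z[\ell][[y]]$}
$$\ell^{\lfloor m\al\rfloor+1}\sum_{j\ges0}P_j\,\bigl[t^{\al}(-\sigma)^j\bigr]^{\rm int}=\frac{\ell^m}{1+y\ell^m}.$$
\msn
{\it Proof.} Put $\tau:=t^{1/m}$ and $k:=\lfloor m\al\rfloor$. We may replace $t^{\al}$ by $\tau^k$, since $\lfloor\al+i/m\rfloor=\lfloor(k+i)/m\rfloor$ for $i\in\Z$. Using $(1-\tau)\sigma=\tau-t$, we find in $\Z[\ell][[\tau]]$
$$\sum_{j\ges0}P_j\,(-\sigma)^j=\frac1{1-t\ell+(1-\ell)\sigma}=\frac{1-\tau}{(1-t)(1-\ell\tau)}.$$
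Multiply by $\ell^{k+1}\tau^k$ and expand $(1-\ell\tau)^{-1}$. As $[\,\cdot\,]^{\rm int}$ is $\Z[\ell][[t]]$-linear, the left-hand side of the lemma equals
$$\frac1{1-t}\,\sum_{i>k}\ell^{\,i}\,\bigl[\tau^{i-1}-\tau^i\bigr]^{\rm int}.$$
The bracket is $t^{q-1}(1-t)$ if $i=qm$, and is zero if $m$ does not divide $i$. Since $0\les k<m$, we obtain $\sum_{q\ges1}\ell^{\,qm}t^{q-1}=\ell^m/(1-t\ell^m)$.\qed
\msn
{\bf Lemma~2.6.} {\it In $K_0(X)[y]$ we have}
$$\ell^m\,\textstyle\sum_{\al}A_{\al}=\La_y[\Om_Y^1]\cdot[\OO_X]-(1-\ell^m)\,\DR_y[X].$$
\msn
{\it Proof.} We have $\lceil\al D\rceil-E=\lfloor(\al-\varepsilon)D\rfloor$ for small $\varepsilon>0$. So the sheaves in the definition of the $A_{\al}$ are the successive quotients of a filtration of $\OO(D-E)/\OO(-E)$. Since $\pi^*L^{-m}=\OO(-D)$, it follows that
$$\ell^m\,\textstyle\sum_{\al}A_{\al}=\pi_*\bigl(\La_y[\Om^1_{\Yt}(\log E)]\cdot[\OO(-E)|_D]\bigr).\leqno(2.6.1)$$
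On the other hand, (1.2.1) for $\Yt\setminus E=Y\setminus X$ gives
$$\pi_*\bigl(\La_y[\Om^1_{\Yt}(\log E)]\cdot[\OO(-E)]\bigr)=\La_y[\Om_Y^1]-(i_{X,Y})_*\DR_y[X].\leqno(2.6.2)$$
Let $i^!:K_0(Y)\to K_0(X)$ be the Gysin map, which sends $[\F]$ to the cokernel minus the kernel of $s:\F\otimes L^{-m}\to\F$. Then $i^!(i_{X,Y})_*=1-\ell^m$. For a vector bundle $\F$ on $\Yt$, the long exact sequence of direct images of $0\to\F(-D)\to\F\to\F|_D\to0$ shows that $i^!\pi_*[\F]=\pi_*[\F|_D]$. Now apply $i^!$ to (2.6.2) and compare with (2.6.1).\qed
\msn
{\bf 2.7.~Proof of (3) for general hyperplanes.} By condition (a) of (2.1), the vanishing cycles of $f'_j$ are supported on $\Si_j^{\circ}$. So (1.1.1) and Proposition~1 give, for $j<n$,
$$(i_{\Si,X})_*\Phi_j=P_j\Bigl(\textstyle\sum_{\al}\ell^{\lfloor m\al\rfloor+1}A_{\al}\,t^{\al}-\ell\,(1+y)\,\DR_y[X]\Bigr),$$
where $\Phi_j=0$ for $j>r$. The right-hand side also vanishes for $j\ges n$. Indeed, $s'_1,\dots,s'_n$ have no common zero on $X$, so their Koszul complex shows that $(1-\ell)^n$ annihilates $K_0(X)$.
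\sk
Multiply by $(-\sigma)^j$, take integer parts, and sum over all $j\ges0$. Lemma~(2.5), used with $\al=0$ for the last term, and then Lemma~(2.6) yield
$$\begin{aligned}(i_{\Si,X})_*\sum_{j=0}^r\bigl[\Phi_j\,(-\sigma)^j\bigr]^{\rm int}&=\frac{\ell^m}{1+y\ell^m}\Bigl(\sum_{\al}A_{\al}-(1+y)\,\DR_y[X]\Bigr)\\
&=\frac{\La_y[\Om_Y^1]\cdot[\OO_X]-\bigl(1-\ell^m+(1+y)\ell^m\bigr)\DR_y[X]}{1+y\ell^m}\\
&=\DR_y^{\vir}[X]-\DR_y[X].\end{aligned}$$
This is (3).\qed

\heading{3. Proofs of Theorems~1 and 2}
It remains to show that the $\Phi_j$ do not change when the hyperplanes move through admissible positions.
\msn
{\bf 3.1.~Transversal restrictions.} Let $i:T\hookrightarrow U$ be a closed embedding of smooth varieties, of codimension $c$, which is transversal to a Whitney stratification of $U$. We use the following standard facts.
\sk
(i) Let $f$ be a function on $U$ such that $f^{-1}(0)$ is a union of strata. Then $\varphi_f\Q_U$ is constructible for the stratification, and the natural map $i^*\varphi_f\Q_U\to\varphi_{f|_T}\Q_T$ is an isomorphism \cite[Lemmas~4.2.1 and 4.3.4]{Sch1}. This map is induced by $\Q_{h,U}\to i_*\Q_{h,T}$. So it is an isomorphism of complexes of mixed Hodge modules, compatible with $T_s$.
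\sk
(ii) Let $\M$ be a mixed Hodge module on $U$ which is constructible for the stratification, with filtered left $\D$-module $(M,F)$. Then $i^*\M[-c]$ is a mixed Hodge module. The graded pieces of its filtered left $\D$-module are the derived restrictions $\OO_T\otimes^{\mathbf L}_{\OO_U}\Gr^F_pM$, functorially in $\M$. See \cite[Lemma~2.25]{Sa2} and \cite[3.5]{Sa1}.
\msn
{\bf Proposition~3.2.} {\it The admissible tuples form a dense Zariski-open subset $\Ac$ of $\Gamma(Y,L)^n$, and each $\Phi_j$ is constant on $\Ac$.}
\msn
{\it Proof.} The subset of $\Si\times\Gamma(Y,L)^n$ where transversality fails is constructible, and it is closed by Whitney's condition (a). Since $\Si$ is projective, $\Ac$ is open. It is nonempty by Bertini's theorem.
\sk
Let $\Zc\subset Y\times\Ac$ be the family of the $Z_j^{\circ}$, with the function $f:=s/s_{j+1}^{\prime\,m}$. Locally on $Y$, the values of $s'_1,\dots,s'_{j+1}$ define a submersion $Y\times\Ac\to Y\times\C^{j+1}$, because $L$ is generated by its sections. Stratify $Y$ by $Y\setminus X$ and the strata of $X$. Stratify $\C^{j+1}$ by the origin, $\{0\}^j\times\C^*$, and the rest. The product stratification pulls back to a Whitney stratification of $Y\times\Ac$. The variety $\Zc$ is a union of strata, and is smooth over $Y$.
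\sk
Let $\M$ be the extension by zero of $\varphi_f\Q_{h,\Zc}$ to $Y\times\Ac$. It is a mixed Hodge module up to a shift, since the inclusion of $\Zc$ is affine. It is supported on $\overline{\Zc}\cap(\Si\times\Ac)$, and is constructible by (3.1)(i). For $a\in\Ac$, admissibility says that $Y\times\{a\}$ is transversal to the strata in this closed set. By Whitney's condition (a), it is then transversal to all strata near that set. So (3.1)(i) and base change for extension by zero show that $\Phi_j$, for the tuple $a$, is the class $\DR_t$ of the restriction of $(\M,T_s)$ to $Y\times\{a\}$.
\sk
The terms of a graded de Rham complex on $Y$ are tensor products of the $\Om_Y^q$ with graded pieces of the $\D$-module. By (3.1)(ii), $\Phi_j$ is thus determined by the derived restrictions to $\Si\times\{a\}$ of the classes $[\Gr^F_pM_{\al}]\in K_0(\Si\times\Ac)$. As $\Ac$ is open in an affine space, the pull-back $K_0(\Si)\to K_0(\Si\times\Ac)$ is surjective \cite[\S7]{Qu}. Hence these restrictions do not depend on $a$.\qed
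\msn
{\bf 3.3.~End of the proofs.} By (2.7), the equality (3) holds for some admissible tuple. By Proposition~(3.2), it holds for all of them. This is Theorem~2.
\sk
The inclusion (1) is Proposition~(1.4), applied to a smooth neighborhood $U$ of $S:=\Si_j^{\circ}$ in $Z_j^{\circ}$ and to $V:=\Si_j$. Pushing forward to $\Si$ shows that $M_y(X)\in\HH_{\bullet}(\Si)[y]$. Applying $td_{(1+y)*}$ to (3), with the compatibilities noted at the end of (1.1), gives the last assertion of Theorem~1.\qed
\msn
{\bf Remarks~3.4.} (i) The introduction of \cite{MSS2} speaks of a Whitney stratification of $\Si_{j-1}$. It must be understood to come from a stratification of the hypersurface, as in \cite[Remark~4.6]{MSS2}. For example, let $X\subset\PP^2$ be a double line $\Si$ together with a smooth conic transversal to it, and let $X'_1$ be a general line through one of the two intersection points. At $y=-1$, the class $T^{\vir}_{y*}(X)-T_{y*}(X)$ has degree $-4-2=-6$, whereas (2) would have degree $-1+2\cdot(-3)=-7$.
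\sk
(ii) One may choose a new Whitney stratification of $X\cap Z_k$ at each step, instead of the induced one. Indeed, the proof of Proposition~(3.2) only requires that the ambient variety be smooth near the projective variety $\Si$, and that the sections vary in a vector space generating $L$. So it applies to $X\cap Z_k\subset Z_k$ near $\Si_k$. Using it for $k=j,j-1,\dots,0$ in turn, we can replace $s'_{k+1},\dots,s'_n$ by general sections without changing $\Phi_j$.

\end{document}
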